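# A short linear proof of the classification of generic coadjoint orbits of area-preserving diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izosimov, Khesin and Mousavi classified simple Morse functions on a closed symplectic surface, and generic coadjoint orbits of its symplectomorphism group, in terms of Reeb graphs. We give a short self-contained proof that uses no symplectic normal form. We fix the function and vary the area form, so that the invariant becomes a linear map. Its image and kernel are read off from one elementary fact: every smooth function of two variables has the form $h(xy)+xA(x,xy)+yB(y,xy)$.

## 1. The theorem

Everything is $C^\infty$. The surface $M$ is closed, connected and oriented, and area forms are positive. A *fibre* of a function $F$ on $M$ is a connected component of a level set. A Morse function is *simple* if each fibre contains at most one critical point. Let $p=p_F\colon M\to\Gamma_F$ be the projection onto the space of fibres, and write $F=f\circ p$.

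For a simple Morse function, $(\Gamma_F,f)$ is a *Reeb graph*. This means a finite connected graph with a continuous function $f$ that is strictly monotone on each edge, such that:

- every vertex has valence 1 or 3;
- at a trivalent vertex $v$, two edges $e_1,e_2$ (the *branches*) lie on one side of the value $f(v)$, and the third edge $e_0$ (the *trunk*) lies on the other.

Near any point $v$ of the graph we put $z=\pm(f-f(v))$. At a vertex the sign is chosen so that $z>0$ on the branches, or on the only edge.

A measure $\mu=T\,|df|$ on a Reeb graph is *log-smooth* if two conditions hold. First, $T$ is a smooth positive function of $f$ on each open edge, and remains so up to and including the univalent vertices. Second, near each trivalent vertex,

$$
T=\begin{cases}-h(z)\ln|z|+r_i(z)&\text{on } e_i,\ i=1,2,\\ -2h(z)\ln|z|+r_1(z)+r_2(z)&\text{on } e_0,\end{cases}\tag{1}
$$

with $h,r_1,r_2$ smooth near $0$ and $h(0)>0$. The triple $(\Gamma,f,\mu)$ is then a *measured Reeb graph*. It is *compatible* with $(M,\omega)$ if $b_1(\Gamma)$ is the genus of $M$ and $\mu(\Gamma)=\int_M\omega$.

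The coadjoint action of the group $\mathrm{SDiff}(M)$ of $\omega$-preserving diffeomorphisms is the pull-back action on $\Omega^1(M)/d\Omega^0(M)$. A coset $[\alpha]$ is *generic* if $F=d\alpha/\omega$ is a simple Morse function. Orient the edges by increasing $f$, and the regular fibres as boundaries of sublevel sets. For $q$ inside an edge put $C_\alpha(q)=\oint_{p^{-1}(q)}\alpha$. By Stokes' formula, $C=C_\alpha$ satisfies:

- $dC=f\,d\mu$ along each edge, where $\mu=p_*\omega$;
- Kirchhoff's rule: at each vertex, the limits of $C$ along the incoming edges and along the outgoing edges have equal sums.

A measured Reeb graph with such a function $C$ is a *circulation graph*. Isomorphisms of graphs are homeomorphisms preserving all the data. A *lift* of $\phi\colon\Gamma_F\to\Gamma_G$ is a diffeomorphism $\Phi$ with $p_G\circ\Phi=\phi\circ p_F$. In particular, $G\circ\Phi=F$.

**Theorem 1** ([IKM, Theorems 3.11 and 4.6]). *Fix an area form $\omega$ on $M$.*

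**(A)** *The map $F\mapsto(\Gamma_F,f,p_*\omega)$ induces a bijection from $\mathrm{SDiff}(M)$-orbits of simple Morse functions to isomorphism classes of compatible measured Reeb graphs.*

**(B)** *The map $[\alpha]\mapsto(\Gamma_F,f,p_*\omega,C_\alpha)$ induces a bijection from generic coadjoint orbits of $\mathrm{SDiff}(M)$ to isomorphism classes of compatible circulation graphs.*

*In both cases, every isomorphism of graphs lifts to a symplectomorphism relating the two functions or cosets.*

**Conventions.** In [IKM] all critical values are distinct. That case is obtained by restricting to graphs on which $f$ separates the vertices.

Condition (1) appears there in integrated form: $\mu([v,q])=\varepsilon_i\psi(z)\ln|z|+\eta_i(z)$ for $q\in e_i$. Here $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(2,-1,-1)$, the functions $\psi,\eta_i$ are smooth, $\psi(0)=0\ne\psi'(0)$, and $\eta_0+\eta_1+\eta_2=0$. The two forms are equivalent through $h=\psi'$ and $r_i=\eta_i'-\psi/z$.

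## 2. Previous proofs, and what is new

The proof in [IKM] rests on the Dufour–Molino–Toulet classification of Morse fibrations [DMT], in a strengthened form whose proof is referred to Toulet's thesis [T]. It also uses the isochore Morse lemma of Colin de Verdière and Vey [CV], the area expansions of [DMT], a conversion between two systems of invariants, and a separate argument that removes flat terms.

Kirillov [K] gave a second proof, which also covers surfaces with boundary. It bypasses fibrations. It still takes as input the isochore Morse lemma and Toulet's exact description of the non-uniqueness of that normal form.

**What is new is a proof of the whole of Theorem 1 that needs none of these results.** With $F$ fixed, the necessity of (1), its sufficiency, and the completeness of the invariant all become statements about the linear map $p_*$ on 2-forms. At a saddle, all three follow from one computation (Proposition 5), using two devices:

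- a one-piece model of the neighbourhood of a figure eight;
- the splitting $g=h(xy)+xA(x,xy)+yB(y,xy)$, which reduces the analysis to integration in one variable.

Linearity then lets us patch local solutions by a partition of unity.

Several ideas are borrowed. The use of Moser's method with the equation $du\wedge dF=\omega_1-\omega_0$ goes back to [CV] and is developed by Kudryavtseva and Martynchuk [KM]. The solvability of equation (4) below is due to Guillemin–Schaeffer [GS] and to [CV]; see also [MV]. We reprove it from the splitting, without estimates along the hyperbolic flow. Treating the formal and flat parts separately, and cutting off in cones, are traditional. The treatment of circulations and the deductions in Section 7 follow [IKM].

Besides the Morse lemma and elementary topology of surfaces, the proof of Theorem 1 uses three textbook facts.

- **Borel's lemma.** Every formal power series is the Taylor series of a smooth function.
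- **Whitney's lemma** [W]. A smooth even function of $r$ is a smooth function of $r^2$.
- **Moser's theorem** [M]. Two area forms on $M$ with the same total area are related by a diffeomorphism isotopic to the identity.

## 3. Smooth models

This section is differential topology only. Each of the following models carries a function $z$, a vector field $X$ and an auxiliary area form $\nu$, with $\iota_X\nu=dz$.

**Annulus.** Take $\theta\in\mathbb R/2\pi\mathbb Z$ and $|z|<\varepsilon$, with $X=\partial_\theta$ and $\nu=d\theta\wedge dz$.

**Disc.** Take $z=(x^2+y^2)/2<\varepsilon$, with $X=y\partial_x-x\partial_y$ and $\nu=dx\wedge dy$.

**Pants.** For $\varepsilon<1$, start from the cross

$$K=\{|x|\le1,\ |y|\le1,\ |xy|<\varepsilon\},\qquad z=xy,\quad X=x\partial_x-y\partial_y,\quad \nu=dx\wedge dy .$$

Glue the exits of the flow to its entrances by

$$(1,z)\sim(z,1),\qquad(-1,-z)\sim(-z,-1).$$

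Across these two *seams*, use $z$ and the time $t$ of $X$ as coordinates. For $z>0$, the arcs of $xy=z$ in the first and third quadrants close up separately. They are the fibres over $e_1$ and $e_2$. For $z<0$, the two arcs together form the fibre over $e_0$. Each arc is traversed in time $-\ln|z|$.

**Lemma 2.** *Let $v\in\Gamma_F$, and let $U$ be the component of $\{|z|<\varepsilon\}$ containing $v$. For small $\varepsilon$, there is a diffeomorphism from $p^{-1}(U)$ to one of the models that preserves $z$, the orientation, and any prescribed numbering of the branches.*

*Proof.* At a regular fibre use a gradient flow, and at an extremum use the Morse lemma.

At a saddle, take a Morse chart with $F-f(v)=\pm xy$ near a square $|x|,|y|\le\delta<1$. Extend $dx\wedge dy$ from the square to a nowhere vanishing 2-form on $M$. The Hamiltonian field of $\pm F$ for this form extends $X=x\partial_x-y\partial_y$.

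The fibre is compact and has no other critical point. Hence the trajectories leaving the square at $(\pm\delta,0)$ return to it at the two points $(0,\pm\delta)$. Replacing $y$ by $-y$ if necessary, assume that $(\delta,0)$ returns at $(0,\delta)$. For small $s$, the points $\pm(\delta,s)$ then return at $\pm(s,\delta)$, after times that depend smoothly on $s$.

Multiply $X$ by a positive function, equal to 1 near the square, to make these times equal to $2\ln(1/\delta)$, as they are in the model. Matching the flows along the two returning strips now extends the chart to a diffeomorphism onto the pants.

Finally, $\theta\mapsto-\theta$ and $(x,y)\mapsto(y,x)$ reverse the orientation of the models and preserve every fibre. The map $(x,y)\mapsto(-x,-y)$ preserves the orientation and exchanges the branches. ∎

**Lemma 3.** *(a) Every Reeb graph $\Gamma$ comes from a simple Morse function on a closed connected oriented surface, and any such surface has genus $b_1(\Gamma)$.*

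*(b) Every isomorphism of Reeb graphs $\Gamma_F\to\Gamma_G$ has an orientation-preserving lift.*

*Proof.* Over an open edge, a gradient flow identifies the surface with a product (interval)$\times S^1$.

(a) Take a disc or pants for each vertex and a cylinder for each edge. Glue them over the ends of the edges, matching $f$ and the orientations. If $n_k$ is the number of $k$-valent vertices, then $\chi(M)=n_1-n_3=2\chi(\Gamma)$, which gives the genus.

(b) Lemma 2 gives lifts near the vertices. Choose oriented product coordinates $(c,\theta)$ over an edge and over its image, with $c$ the value of the function. Near either end of the edge, the lift has the form

$$(c,\theta)\mapsto(c,\theta+a(c,\theta)),$$

with $a$ real-valued and $\partial_\theta a>-1$. Multiply $a$ by a cutoff function of $c$ with values in $[0,1]$, equal to 1 near the vertex. The inequality persists, and both lifts become the identity towards the middle of the edge. So they fit together. ∎

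## 4. The splitting lemma

A function is *flat* at a point if its Taylor series there is zero.

**Lemma 4.** *Let $g\in C^\infty(\mathbb R^2)$ have Taylor series $\sum g_{ij}x^iy^j$ at the origin. Let $h\in C^\infty(\mathbb R)$ be any function with Taylor series $\sum g_{kk}z^k$. Then there are $A,B\in C^\infty(\mathbb R^2)$ such that*

$$g(x,y)=h(xy)+xA(x,xy)+yB(y,xy).\tag{2}$$

*Proof.* With $z=xy$, the monomial $x^iy^j$ equals $x^{i-j}z^j$ if $i>j$, and $y^{j-i}z^i$ if $i<j$. So (2) has a solution in formal power series. By Borel's lemma, it remains to write a function $g$ that is flat at the origin as $xA+yB$.

Take $\chi\in C_c^\infty(\mathbb R)$ equal to 1 near 0. The function $\tilde\chi(s)=1-\chi(1/s)$, with $\tilde\chi(0)=1$, has the same properties. Put

$$A(x,z)=\frac1x\,\chi\Big(\frac z{x^2}\Big)\,g\Big(x,\frac zx\Big),\qquad B(y,z)=\frac1y\,\tilde\chi\Big(\frac z{y^2}\Big)\,g\Big(\frac zy,y\Big).$$

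When $z/x^2\in\operatorname{supp}\chi$, the point $(x,z/x)$ is at distance $O(|x|)$ from the origin. There every derivative of $g$ is $O(|x|^n)$ for all $n$, while each differentiation of $A$ costs at most a factor $O(|x|^{-2})$. Hence all derivatives of $A$ tend to 0 as $x\to0$, uniformly in $z$, and $A$ extends smoothly by zero. The same holds for $B$.

Finally, $xA+yB=\big(\chi(y/x)+\tilde\chi(x/y)\big)g=g$ off the axes, and hence everywhere. ∎

## 5. The linear problem

**Proposition 5.** *Let $F$ be a simple Morse function on $M$.*

*(a) For every area form $\omega$, the measure $p_*\omega$ is log-smooth.*

*(b) Every log-smooth measure on $\Gamma_F$ equals $p_*\omega$ for some area form $\omega$.*

*(c) If $\sigma$ is a 2-form with $p_*\sigma=0$, then $\sigma=du\wedge dF$ for some $u\in C^\infty(M)$.*

*Proof.* All three statements are local on $\Gamma_F$. To see this, take a partition of unity $\rho_j$ on $\Gamma_F$, smooth on the edges and constant near the vertices. The $\rho_j$ lift to smooth functions on $M$ with $d\rho_j\wedge dF=0$, and multiplication by them commutes with $p_*$. So local solutions $\omega_j$ of (b) and $u_j$ of (c) give global solutions $\sum\rho_j\omega_j$ and $\sum\rho_ju_j$.

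We may therefore work in a model and shrink $\varepsilon$ freely. Write 2-forms as $g\nu$. Since $\nu=dt\wedge dz$ away from the critical point,

$$p_*(g\nu)=T\,|dz|\ \text{ with }\ T=\oint g\,dt,\qquad du\wedge dz=(Xu)\,\nu.\tag{3}$$

The integral is taken over the fibre. Thus (c) asks us to solve $Xu=g$ when $T=0$.

**Annulus and disc.** The flow $R_t$ of $X$ is $2\pi$-periodic, so $T=\int_0^{2\pi}g\circ R_t\,dt$ is a smooth invariant function on the model. It is therefore a smooth function of $z$, by Whitney's lemma in the case of the disc. It is positive if $g$ is, which proves (a).

For (b), take $g=T(z)/2\pi$. For (c), take $u=\frac1{2\pi}\int_0^{2\pi}t\,(g\circ R_t)\,dt$. Integration by parts gives $Xu=g-T/2\pi=g$.

**Pants.** View $g$ as a function on $K$. After shrinking $\varepsilon$, it extends smoothly to $\mathbb R^2$. Since $Xz=0$, the splitting (2) gives

$$g=h(z)+Xu\ \text{ on }K,\qquad u=\int_0^xA(s,z)\,ds-\int_0^yB(s,z)\,ds.\tag{4}$$

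The function $u$ is smooth on $K$, but it may jump across the seams. Its jumps

$$r_1(z)=u(1,z)-u(z,1),\qquad r_2(z)=u(-1,-z)-u(-z,-1)$$

are smooth for $|z|<\varepsilon$. A fibre over the branch $e_i$ consists of one arc and crosses only the $i$-th seam. A fibre over the trunk consists of two arcs and crosses both seams. So integrating (4) over the fibres gives exactly formula (1) for $T$.

(a) If $g>0$, then $T>0$ and $h(0)=g(0,0)>0$, as required.

(b) Suppose $h,r_1,r_2$ are given, with $h(0)>0$. Choose a smooth function $b$ with compact support in $(0,1)$ and $\int b(x)\,dx/x=1$. Put

$$g=h(z)+b(x)\,r_1(z)+b(-x)\,r_2(z).$$

Since $\int_0^1dx/x=\infty$, we can take $\sup|b|$ so small that $g>0$ for small $z$. Now shrink $\varepsilon$ below $\min\operatorname{supp}b$. Then $g=h(z)$ near the seams, so $g$ is smooth on the pants. As $dt=dx/x$, its integrals over the fibres are the prescribed ones.

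(c) Suppose $T=0$. Then $r_1=h\ln z$ for $z>0$. A smooth function cannot be asymptotic to $cz^k\ln z$ with $c\neq0$, so $h$ is flat. Lemma 4 therefore allows us to choose $h=0$ in (4).

With this choice, $Xu=g$ on $K$. Formula (1) now says that $r_1=r_2=0$ for $z\ge0$, and that $r_2=-r_1$ for all $z$. In particular, $r_1$ is flat at 0, so

$$w=\begin{cases}r_1(xy),&x>0,\\0,&x\le0\end{cases}$$

is smooth on $K$. It satisfies $Xw=0$, and its jumps are $r_1$ and $-r_1=r_2$.

Hence $u-w$ has no jumps, and $X(u-w)=g$. Near a seam, $u-w$ equals its value on the seam plus $\int_0^t g\,dt$, so it is smooth on the pants. ∎

## 6. Proof of Theorem 1

**Lemma 6.** *A closed 1-form $\gamma$ with zero integral over every regular fibre is cohomologous to $k\,dF$, for a smooth function $k$ that is constant on fibres and vanishes near $\{F=0\}$.*

*Proof.* Inside each edge choose a short closed interval on which $f\ne0$. The cylinders over these intervals cut $M$ into discs and pairs of pants. The first homology of these pieces is generated by their boundary circles, so $\gamma$ is exact near them. After subtracting an exact form, we may assume that $\gamma$ is supported inside the cylinders.

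On each cylinder, $\gamma=dH$ with $H$ constant near each boundary circle. Choose a function $\kappa(F)$ equal to $H$ near both circles. Then $H-\kappa(F)$ extends smoothly by zero to $M$. Take $k=\kappa'(F)$ on each cylinder, and $k=0$ elsewhere. ∎

**Proposition 7.** *Let $\omega_0,\omega_1$ be area forms with $p_*\omega_0=p_*\omega_1$. Then there is an isotopy $\Theta_\tau$, starting at the identity and preserving every fibre, with $\Theta_1^*\omega_1=\omega_0$.*

*If moreover $d\alpha_i=F\omega_i$ for $i=0,1$ and $C_{\alpha_0}=C_{\alpha_1}$, the isotopy can be chosen so that $[\Theta_1^*\alpha_1]=[\alpha_0]$.*

*Proof.* By Proposition 5(c), $\omega_1-\omega_0=du\wedge dF$. Put $\omega_\tau=(1-\tau)\omega_0+\tau\omega_1$, and define $V_\tau$ by $\iota_{V_\tau}\omega_\tau=-u\,dF$. Then $V_\tau F=0$, so the flow $\Theta_\tau$ of $V_\tau$ preserves every fibre. Moreover,

$$\tfrac d{d\tau}\Theta_\tau^*\omega_\tau=\Theta_\tau^*(\omega_1-\omega_0-du\wedge dF)=0.$$

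This proves the first claim.

For the second, the form $\gamma=\alpha_1-\alpha_0-Fu\,dF$ is closed and has zero integral over every regular fibre. Take $k$ from Lemma 6 and replace $u$ by $u+k/F$. This leaves $du\wedge dF$ unchanged and makes $\gamma$ exact. The forms $\alpha_\tau=(1-\tau)\alpha_0+\tau\alpha_1$ satisfy $d\alpha_\tau=F\omega_\tau$, so

$$\tfrac d{d\tau}\Theta_\tau^*\alpha_\tau=\Theta_\tau^*(\gamma+d\,\iota_{V_\tau}\alpha_\tau)$$

is exact. Integrate in $\tau$. ∎

*Proof of Theorem 1.* Both maps are well defined, by Lemma 3(a) and Proposition 5(a).

**Injectivity and lifting.** Let $\phi\colon\Gamma_F\to\Gamma_G$ be an isomorphism of measured Reeb graphs, and let $\Psi$ be a lift given by Lemma 3(b). Proposition 7 applies to $\omega_0=\omega$ and $\omega_1=\Psi^*\omega$. Then $\Phi=\Psi\circ\Theta_1$ is a symplectic lift of $\phi$.

Suppose that $F=d\alpha/\omega$, that $G=d\beta/\omega$, and that $\phi$ also preserves the circulations. Taking $\alpha_0=\alpha$ and $\alpha_1=\Psi^*\beta$ in Proposition 7 gives $[\Phi^*\beta]=[\alpha]$.

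**Surjectivity in (A).** Let $(\Gamma,f,\mu)$ be compatible with $(M,\omega)$. Lemma 3(a) realizes $(\Gamma,f)$ by a function on a surface of the same genus as $M$, and hence on $M$. Proposition 5(b) gives an area form with push-forward $\mu$. This form has the same total area as $\omega$, so Moser's theorem carries it to $\omega$. The transported function has the required graph.

**Surjectivity in (B).** Given $(\Gamma,f,\mu,C)$, realize $(\Gamma,f,\mu)$ by a function $F$. Summing $dC=f\,d\mu$ over the edges and using Kirchhoff's rule gives $\int_MF\omega=0$. So $F\omega=d\alpha$ for some $\alpha$.

The difference $C-C_\alpha$ is a constant $c_e$ on each edge $e$, and Kirchhoff's rule says that $\sum c_e\,e$ is a real cycle in $\Gamma$. Since the fibres are connected, this cycle is the image of a class in $H_1(M;\mathbb R)$. That class has intersection number $c_e$ with each fibre over $e$. By Poincaré duality, some closed 1-form $\gamma$ has these numbers as its integrals over the fibres. The coset $[\alpha+\gamma]$ has the required circulation graph. ∎

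## 7. The two smaller groups

The versions in [IKM] for the identity component $\mathrm{SDiff}_0(M)$ and for $\mathrm{Ham}(M)$ need no further analysis. We include the deductions for completeness. By Moser's theorem and its version with a parameter, every mapping class contains a symplectomorphism, and the symplectomorphisms in the trivial class form $\mathrm{SDiff}_0(M)$.

A *freezing* of a compatible graph $\Gamma$ into $M$ is the following datum.

- In genus 0, nothing.
- In genus 1, an epimorphism $H_1(M;\mathbb Z)\to H_1(\Gamma;\mathbb Z)$.
- In genus at least 2, a pants decomposition of $M$ with an identification of its dual graph with $\bar\Gamma$, up to isotopy. Here $\bar\Gamma$ is obtained from $\Gamma$ by repeatedly deleting leaves and then forgetting bivalent vertices. The identification matches the two ends of each edge with the two sides of its curve. For a loop, this matching is the half-twist invariant of [IKM].

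A function $F$ freezes its own graph. In genus 1 one takes the map induced by $p$, and in higher genus one takes a regular fibre over each edge of $\bar\Gamma_F$.

We use a standard fact about surfaces [FM, §§1.3, 2.2, 3.6]:

> The mapping class group acts transitively on the freezings of $\Gamma_F$. The stabilizer of the freezing defined by $F$ is generated by Dehn twists about regular fibres.

In genus 0 the group is trivial. In genus 1 it is $SL_2(\mathbb Z)$, acting on primitive covectors. In higher genus, transitivity is the change of coordinates principle. An element of the stabilizer can be isotoped to fix the curves and their sides, and the mapping class group of a pair of pants is generated by its boundary twists.

**Corollary 8.** *Theorem 1 holds for $\mathrm{SDiff}_0(M)$, with frozen graphs in place of graphs.*

*Proof.* Surjectivity follows from Theorem 1 and transitivity.

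If $\phi$ respects the freezings, then its lift $\Psi$ stabilizes the freezing defined by $F$. Dehn twists about regular fibres can be chosen to preserve every fibre. Composing $\Psi$ with such twists gives a lift isotopic to the identity. The symplectic lift $\Psi\circ\Theta_1$ is then isotopic to the identity too. ∎

The coadjoint orbits of $\mathrm{Ham}(M)$ are its orbits on functions of zero mean. Choose a spanning tree of $\Gamma_F$, and a point $q_i$ inside each remaining edge.

**Corollary 9.** *Simple Morse functions $F$ and $G$ lie in the same $\mathrm{Ham}(M)$-orbit if and only if there is an isomorphism $\phi$ of their frozen measured graphs such that, for every $i$, the oriented fibres over $q_i$ and $\phi(q_i)$ are joined by a homotopy of signed area zero.*

*Proof.* The flux of a symplectic isotopy is the class in $H^1(M;\mathbb R)$ that assigns to a loop the area it sweeps. By Banyaga's theorem [B], a symplectomorphism is Hamiltonian exactly when it is the endpoint of a symplectic isotopy from the identity with zero flux. This gives necessity.

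Conversely, by Corollary 8, $\phi$ lifts to the endpoint of a symplectic isotopy. The cylinder swept by the fibre over $q_i$ and the given homotopy together form a map from a torus to $M$. In genus at least 2 this map has degree zero. In genus 1 we make its degree zero by adding a loop of translations to the isotopy. So the flux vanishes on the fibres over the $q_i$.

The values of the flux on the regular fibres now form a cycle in $\Gamma_F$ supported in a tree, so they all vanish. By Lemma 6, the flux is $[k\,dF]$. The field $Y$ with $\iota_Y\omega=-k\,dF$ is symplectic and preserves $F$. Precomposing the isotopy with the flow of $Y$ cancels the flux. ∎
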